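\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=32mm, vmargin=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\title{Compressible actions without joinability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defbold}{\textbf}
\newcommand{\triv}{\{1\}}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}

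\begin{document}

\begin{abstract}
Garrido and Reid proved a simplicity theorem for groups with a joinable compression family of subgroups. They asked whether the derived subgroup is still simple for every minimal group of homeomorphisms of a compact zero-dimensional space that is generated by elements of compressible support. We replace joinability by a weaker condition, which for such groups is necessary and sufficient. It follows that the answer is positive for finitely generated groups, and for compactly generated locally compact groups acting continuously, on any Hausdorff space. We then show that the answer is negative in general: there is a countable counterexample, acting on the Cantor space, that has no simple normal subgroup at all.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $G$ be a group of homeomorphisms of a Hausdorff space $X$. The \defbold{support} of $g \in G$ is the open set of points that it moves, and the \defbold{rigid stabiliser} $\rist_G(Y)$ consists of the elements with support in $Y$. A set $Y$ is \defbold{$G$-compressible} if every non-empty open set contains a $G$-translate of $Y$. We write $Y^c$ for the complement of $Y$, $\Der(G)$ for the derived subgroup, and $[a,b] = aba\inv b\inv$. The \defbold{monolith} of a group is the intersection of its non-trivial normal subgroups.

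Compressible supports are the basis of many proofs of simplicity, but they are normally accompanied by a second hypothesis. Epstein \cite{Epstein} and Ling \cite{Ling} assume that elements can be fragmented along open covers. Higman \cite{Higman}, Matui \cite{Matui} and Le Boudec \cite{LeBoudec} assume that large sets can be compressed. Caprace, Reid and Willis \cite[Proposition~H]{CRW} show that the monolith is non-trivial as soon as some non-empty open set is compressible and has non-trivial rigid stabiliser; to conclude that the monolith is simple, they assume that it too compresses an open set. Our starting point is the algebraic framework of Garrido and Reid \cite{GR}.

\begin{defn}[{\cite[Definition~1.5]{GR}}]
Let $\mc{C}$ be a conjugation-invariant family of subgroups of a non-trivial group $G$, and let $H = \grp{\mc{C}}$. A subgroup $K \le G$ is \defbold{semi-transitive} if any member of $\mc{C}$ can be conjugated into any other by an element of $K$. We call $\mc{C}$ a \defbold{compression family} for $G$ if:
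\begin{enumerate}[(A)]
\item no member of $\mc{C}$ is abelian;
\item each $g \in G \setminus \triv$ satisfies $[A,gAg\inv] = \triv$ for some $A \in \mc{C}$;
\item $G$ is semi-transitive.
\end{enumerate}
The family is \defbold{joinable} if $\grp{A,B}$ lies in a member of $\mc{C}$ whenever $A,B \in \mc{C}$ and some member commuting with $A$ is not contained in $B$. It is \defbold{shiftable} if for each $A \in \mc{C}$ there are $g \in H$ and a homomorphism $\phi\colon \prod_{i \ge 1} A \to H$ with $\phi(a,1,1,\dots) = a$ and $g\phi(a_1,a_2,\dots)g\inv = \phi(1,a_1,a_2,\dots)$.
\end{defn}

\begin{thm}[{\cite[Theorem~1.6]{GR}}]\label{thm:GR}
If $\mc{C}$ is a joinable compression family for $G$, then $\Der(H)$ is the monolith of $G$. If in addition $H$ is semi-transitive, then $\Der(H)$ is simple; if $\mc{C}$ is moreover shiftable, then $H$ is simple.
\end{thm}

Joinability is a serious restriction. It already fails for the rigid stabilisers of discs in the homeomorphism group of a torus, since two discs can have an essential annulus as their union. One would like to omit it, and \cite[Question~1]{GR} asks whether this is possible in the main case of interest: if $G$ acts faithfully and minimally on an infinite compact zero-dimensional space and is generated by elements of $G$-compressible support, must $\Der(G)$ be simple? It is also left open there whether such a group has any simple normal subgroup. We settle both points.

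\subsection{Anchored compression families}

Joinability constrains every pair of members of $\mc{C}$. It turns out that a single member needs to be well placed, and only with respect to a generating family.

\begin{defn}\label{def:anchored}
Let $\mc{C}$ be a compression family and let $A,B \in \mc{C}$. We say $B$ is \defbold{aligned with $A$} if at least one of the following holds:
\begin{enumerate}[(1)]
\item $[A,B] = \triv$;
\item $\grp{A,B}$ is contained in a member of $\mc{C}$;
\item $B$ contains every member of $\mc{C}$ that commutes with $A$.
\end{enumerate}
The family is \defbold{anchored} if, for some $A \in \mc{C}$, the members aligned with $A$ and the derived subgroups of all the members together generate $\grp{\mc{C}}$.
\end{defn}

\begin{thm}[{See Section~\ref{sec:anchored}}]\label{thm:anchored}
Let $\mc{C}$ be a compression family for $G$ and let $H = \grp{\mc{C}}$.
\begin{enumerate}[(i)]
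\item If $\mc{C}$ is anchored, then $\Der(H)$ is the monolith of $G$. The converse holds when $H$ is semi-transitive.
\item Suppose that $H$ is semi-transitive and that some member of $\mc{C}$ contains two commuting members. Then $\Der(H)$ is simple if and only if $\mc{C}$ is anchored.
\item Under the hypotheses of (ii), if $\mc{C}$ is anchored and shiftable, then $H$ is simple.
\end{enumerate}
\end{thm}

A family is joinable exactly when every pair satisfies (2) or (3). In that case every member contains two commuting members by \cite[Lemma~2.4(i)]{GR}, so Theorem~\ref{thm:anchored} contains Theorem~\ref{thm:GR}. The gain is that, for groups of homeomorphisms, being anchored follows from finiteness conditions alone.

\begin{thm}[{See Section~\ref{sec:finite}}]\label{thm:finite}
Let $X$ be a Hausdorff space and let $G \le \Homeo(X)$ be a non-trivial group generated by elements of $G$-compressible support. Then $\Der(G)$ is simple, and is the monolith of $G$, in each of the following cases:
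\begin{enumerate}[(a)]
\item $G$ is finitely generated, or more generally is generated by the rigid stabilisers of finitely many $G$-compressible open sets;
\item $G$ is a compactly generated locally compact group, or a connected Polish group, and the action is continuous.
\end{enumerate}
Without either assumption, $\Der(G)$ is perfect, and every proper quotient of $G$ that is finitely generated or linear is abelian.
\end{thm}

\subsection{A group with no simple normal subgroup}

Our principal result is that the finiteness conditions cannot be removed.

\begin{thm}[{See Section~\ref{sec:example}}]\label{thm:example}
There is a countable group $G$ of homeomorphisms of the Cantor space that acts minimally, is generated by elements of $G$-compressible support, and has no simple normal subgroup. In particular, neither $\Der(G)$ nor the monolith of $G$ is simple.
\end{thm}

This answers \cite[Question~1]{GR} in the negative. It also shows that the first two conclusions of Theorem~\ref{thm:GR} fail for general compression families, even for families of rigid stabilisers with $H=G$. For the third conclusion, see Remark~\ref{rmk:shift}.

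The construction starts from a group of homeomorphisms of a non-orientable surface. This group permutes a basis of the mod $2$ homology and preserves a partition of the basis into blocks. We adjoin new generators one at a time, each of which compresses a fixed set $Y$ further, and we extend the action on the basis at every step. In the limit the monolith preserves each block, and its action on one block is neither trivial nor faithful. The difficulty is that the new generators satisfy relations, because elements with disjoint supports commute, and the action on the basis must respect all of them. Proposition~\ref{prop:extension} reduces this to four inclusions of subspaces.

\section{Anchored families and normal subgroups}

\subsection{Preliminaries}

The next lemma is essentially \cite[Lemma~2.8 and Proposition~2.9]{GR}. We include the short proof.

\begin{lem}\label{lem:basic}
Let $\mc{C}$ be a compression family for $G$ and let $H = \grp{\mc{C}}$.
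\begin{enumerate}[(i)]
\item Let $K \le G$ be semi-transitive and let $\triv \neq N \unlhd K$. Then every $A \in \mc{C}$ commutes with some $N$-conjugate of itself, and $\Der(A \cap K) \le N$.
\item The monolith of $G$ is $M = \grp{\Der(A) \mid A \in \mc{C}} \neq \triv$.
\item If $H$ is semi-transitive, then so is $\Der(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $1 \neq n_0 \in N$, a member $B$ commuting with $n_0Bn_0\inv$, and $k \in K$ with $kAk\inv \le B$. Put $n = k\inv n_0 k$. Then $A$ commutes with $nAn\inv$, so $[a,b] = [[a,n],b] \in N$ for all $a,b \in A \cap K$. This proves (i), and the case $K=G$ gives (ii).

For (iii), let $A,B \in \mc{C}$ and $b \in B$. By (i) and semi-transitivity there is $h \in H$ such that $hBh\inv$ commutes with $A$. Then $b$ and $[b,h]$ conjugate $A$ to the same subgroup. As such elements $b$ generate $H$, the groups $H$ and $\Der(H)$ have the same orbits on $\mc{C}$.
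\end{proof}

\subsection{The monolith of an anchored family}\label{sec:anchored}

\begin{lem}\label{lem:aligned}
Let $\mc{C}$ be a compression family for $G$ and let $M$ be the monolith of $G$. If $B$ is aligned with $A$, then $[A,B] \le M$.
\end{lem}

\begin{proof}
Case (1) of Definition~\ref{def:anchored} is trivial, and case (2) follows from Lemma~\ref{lem:basic}(ii). In case (3), Lemma~\ref{lem:basic}(i) gives $m \in M$ with $mAm\inv \le B$. Modulo $M$, the image of $A$ therefore lies in the image of $B$, which is abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anchored}]
Let $M$ be the monolith, so that $M \le \Der(H)$.

(i) Let $A$ be as in the definition of an anchored family, and let $Z$ be the preimage in $H$ of the centre of $H/M$. Lemma~\ref{lem:aligned} gives $A \le Z$. Since $Z$ is normal in $G$, condition (C) shows that $Z$ contains every member of $\mc{C}$. Thus $H/M$ is abelian and $M = \Der(H)$.

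Conversely, if $H/M$ is abelian and $H$ is semi-transitive, then all members have the same image in $H/M$. Hence $H = AM$ for any $A \in \mc{C}$, and $\mc{C}$ is anchored because $A$ is aligned with itself.

(ii) If $\Der(H)$ is simple then it equals $M$, and (i) applies. Suppose now that $\mc{C}$ is anchored. Then $M = \Der(H)$ is semi-transitive by Lemma~\ref{lem:basic}(iii). By (C), every member contains two commuting members, so some $A \in \mc{C}$ contains three pairwise commuting members $B_0,B_1,B_2$. Choose $g_1,g_2 \in M$ with $g_iB_0g_i\inv \le B_i$. For $a,b \in B_0$, the elements $[a,g_1]$ and $[b,g_2]$ lie in $A \cap M$ and have commutator $[a,b]$. So $A \cap M$ is non-abelian.

The groups $\Der(B \cap M)$ for $B \in \mc{C}$ thus generate a non-trivial normal subgroup of $G$, which must be $M$. By Lemma~\ref{lem:basic}(i) with $K=M$, they lie in every non-trivial normal subgroup of $M$. Hence $M$ is simple.

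(iii) As in \cite{GR}, we have $a = [\phi(a,a,\dots),g]$ for $a \in A \in \mc{C}$, so $H = \Der(H)$.
\end{proof}

\begin{rmk}\label{rmk:shift}
Shiftability is not a substitute for being anchored. Let $C$ be the Cantor space, let $S = \Homeo(C)$, which is simple \cite{Anderson}, and let $G = (\bigoplus_{x \in C} S) \rtimes S$. Take an involution $\sigma$ in the top group with proper clopen support, a point $x$ fixed by $\sigma$, and a proper non-empty clopen set $U$. Let $A = \rist_S(U) \times \grp{\sigma}$, with the first factor placed in coordinate $x$, and let $\mc{C}$ be the conjugacy class of $A$. Then $\grp{\mc{C}} = G$ is not simple, and (A) and (C) hold.

For (B), write $g = \gamma f \neq 1$, with $\gamma$ in the top group and $f$ supported on a finite set $\Phi$ of coordinates. If $\gamma \ne 1$, conjugate so that $x$ and the support of $\sigma$ lie in an open set disjoint from $\Phi$ and from its own $\gamma$-translate. If $\gamma = 1$, conjugate so that $x \in \Phi$, $f(x)U \cap U = \emptyset$ and $\sigma$ fixes $\Phi$ pointwise. Finally, $\mc{C}$ is shiftable: use an element that fixes the coordinate $x$ and moves each of $U$ and the support of $\sigma$ along a sequence of disjoint clopen sets converging to a point.
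\end{rmk}

\subsection{Finitely many rigid stabilisers}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\mc{C}$ consist of the rigid stabilisers of the non-empty compressible open sets. One of these is non-trivial, so every non-empty open set has non-trivial rigid stabiliser. Any $g \neq 1$ moves some non-empty compressible open set $U$ off itself, and then $\rist_G(U)$ commutes with its $g$-conjugate but not with $g$. It follows that $\mc{C}$ is a compression family, that every member contains two commuting members, and that $G = \grp{\mc{C}}$ (compare \cite[Corollary~2.7]{GR}).

Let $Y_1,\dots,Y_n$ be non-empty compressible open sets. Start with $U = Y_1$, and for $i=2,\dots,n$ replace $U$ by $U \cap Y_i$ whenever this is non-empty. The final set $U$ is contained in or disjoint from each $Y_i$, so each $\rist_G(Y_i)$ is aligned with $\rist_G(U)$. Case (a) now follows from Theorem~\ref{thm:anchored}.

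We reduce (b) to (a). Fix a non-empty compressible open set $Y$. By continuity there are a non-empty open set $O$ and an open identity neighbourhood $V$ with $VO \subseteq Y$. As $G$ is Lindel\"of, it is covered by countably many sets $g_iV$. Every compressible set lies in a translate of $O$, hence in some $g_iY$. So $G$ is the increasing union of the groups $G_n = \grp{\rist_G(g_iY) \mid i \le n}$.

Rigid stabilisers are closed, so $G_n$ is $\sigma$-compact in the locally compact case and analytic in the Polish case. By the Baire category theorem and Pettis' theorem \cite[9.9 and 21.6]{Kechris}, $G_n$ is open for large $n$. Compact generation or connectedness then gives $G = G_n$ for some $n$.

For the last assertion, let $Q$ be a proper quotient of $G$. By the second paragraph and Lemma~\ref{lem:aligned}, each finite subset of $Q$ is centralised by the image of some member of $\mc{C}$. By (C), a normal subgroup of $Q$ containing the image of one member is the whole of $Q$. If $Q$ is finitely generated or linear, then its centre is the centraliser of a finite set, so $Q$ is abelian.

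The group $\Der(G)$ is non-abelian: an element of it that moves $U$ off itself does not centralise $\Der(\rist_G(U))$. We may therefore take $Q = G/\Der(\Der(G))$. The centraliser of any $q \in \Der(Q)$ contains $\Der(Q)$, so it is normal and hence equal to $Q$. The image of a member together with $\Der(Q)$ then generates an abelian normal subgroup. So $Q$ is abelian, that is, $\Der(G)$ is perfect.
\end{proof}

\section{Extending an action together with a module}

\subsection{Connected sets and filtrations}

Let $\Fb$ be the field with two elements, and let $\Gamma$ be a group acting on a non-empty countable set $\Omega$, not necessarily faithfully. An element $\xi = \sum \lambda_g g$ of $\Fb\Gamma$ acts on the permutation module $\Fb\Omega$ with matrix entries
\[
\xi(y,x) = \sum_{g \,:\, gx=y} \lambda_g .
\]
Every row and every column sums to $\sum \lambda_g$. We write $\xi[V,U]$ for the submatrix with rows in $V$ and columns in $U$, and call it \defbold{diagonal} if its entries with $y \neq x$ vanish.

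\begin{defn}
A set $U \subseteq \Omega$ is \defbold{$\Gamma$-connected} if, whenever $\xi[U,U]$ is diagonal, its diagonal entries are all equal.

A \defbold{filtration over $\Omega$} of an $\Fb\Gamma$-module $W$ is a family of subspaces $(W_U)_{U \subseteq \Omega}$, with $W_\emptyset = 0$ and $W_\Omega = W$, such that for all $\xi \in \Fb\Gamma$,
\[
\xi[V^c,U] = 0 \quad \Longrightarrow \quad \xi W_U \subseteq W_V .
\]
\end{defn}

Singletons and $\Omega$ itself are $\Gamma$-connected, and so are translates of $\Gamma$-connected sets. A filtration is increasing in $U$ and satisfies $gW_U = W_{gU}$. Taking $\xi = g-1$, $U = \Omega$ and $V = \emptyset$, we see that
\begin{equation}\label{eq:kernel}
\text{if $W$ has a filtration and $g \in \Gamma$ acts trivially on $\Omega$, then $g$ acts trivially on $W$.}
\end{equation}
Direct sums of filtered modules are filtered. We will use two examples.
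\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For any set $L$, the module $\Fb(\Omega \times L)$ is filtered by the subspaces $\Fb(U \times L)$.
\item\label{F2} If $W$ is a trivial module and $P$ is any subspace, then setting $W_U = P$ for all $U \neq \emptyset,\Omega$ defines a filtration. Indeed, either $\xi$ annihilates $W$, or its matrix has no zero row and no zero column.
\end{enumerate}

\subsection{Adding a generator}

In the next proof we build an action by gluing copies of $\Omega$ along a forest. This is similar in spirit to the free globalisation of partial actions in \cite{FLMS}.

\begin{prop}\label{prop:extension}
Let $W$ be an $\Fb\Gamma$-module with a filtration over $\Omega$. Let $D_1 \subseteq D_2$ and $E_1 \subseteq E_2$ be subsets of $\Omega$ such that $D_1^c$, $D_2^c$, $E_1$, $E_2$ are non-empty and $\Gamma$-connected. Let $T$ be a linear automorphism of $W$ with
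\begin{equation}\label{eq:T}
TW_{D_i} \subseteq W_{E_i} \quad \text{and} \quad T\inv W_{E_i^c} \subseteq W_{D_i^c} \qquad (i=1,2).
\end{equation}
Let $\Gamma' = \Gamma * \grp{t}$, where $t$ has infinite order and acts on $W$ as $T$. Then there are a countably infinite set $L$ and an action of $\Gamma'$ on $\Omega' = \Omega \times L$, with $\Gamma$ acting on the first coordinate, such that the following hold, where $U' = U \times L$.
\begin{enumerate}[(i)]
\item We have $tD_i' \subseteq E_i'$ for $i=1,2$.
\item If $U$ is $\Gamma$-connected, then $U'$ is $\Gamma'$-connected.
\item The $\Fb\Gamma'$-module $W$ has a filtration over $\Omega'$ with $W_{U'} = W_U$ for all $U \subseteq \Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the two chains of $\Gamma$-connected sets
\[
(P_1^+,P_2^+,P_3^+) = (\Omega, D_1^c, D_2^c), \qquad (P_1^-,P_2^-,P_3^-) = (E_1,E_2,\Omega),
\]
and fix $p^+ \in D_2^c$ and $p^- \in E_1$. Call a pair $(x,y)$ \defbold{allowed} if it lies in $P_j^+ \times P_j^-$ for some $j$. Equivalently, $x \in D_i$ implies $y \in E_i$ for $i=1,2$. All pairs $(x,p^-)$ and $(p^+,y)$ are allowed.

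\emph{The action.} We consider oriented graphs whose edges are labelled by allowed pairs, subject to the following rule: edges leaving the same vertex have distinct first labels, and edges entering the same vertex have distinct second labels. Start with the disjoint union of all finite paths of this kind, with all possible orientations of their edges.

Whenever a vertex has no outgoing edge with first label $x$, attach one labelled $(x,p^-)$ that ends at a new vertex. Whenever it has no incoming edge with second label $y$, attach one labelled $(p^+,y)$ that starts at a new vertex. Repeating this countably many times yields a forest, with countably infinite vertex set $L$, in which no such edge is missing. Set $t(x,l) = (y,l')$ whenever there is an edge from $l$ to $l'$ labelled $(x,y)$. Then $t$ is a permutation of $\Omega'$ satisfying (i).

\emph{Expansions in $\Fb\Gamma'$.} Let $\eps = (\eps_1,\dots,\eps_n)$ be a sequence of signs, of length $n \ge 0$. Call $i$ a \defbold{turn} if $0<i<n$ and $\eps_{i+1} = -\eps_i$. If $i$ is a turn, let $\mc{A}_i$ be the space of $\xi \in \Fb\Gamma$ with $\xi(p^{-\eps_i},p^{-\eps_i}) = 0$; otherwise let $\mc{A}_i = \Fb\Gamma$. Define a linear map on $\mc{A}_n \otimes \dots \otimes \mc{A}_0$ by
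\[
\mu_\eps(\xi_n \otimes \dots \otimes \xi_0) = \xi_n t^{\eps_n} \xi_{n-1} \cdots \xi_1 t^{\eps_1} \xi_0 .
\]
At a turn we have $\Fb\Gamma = \Fb 1 \oplus \mc{A}_i$, and a scalar in that position shortens the product. By induction on length, every $\zeta \in \Fb\Gamma'$ is therefore a finite sum $\sum_\eps \mu_\eps(\tau_\eps)$.

Given $U,V \subseteq \Omega$ and $j \in \{1,2,3\}^n$, put
\[
I_0 = U, \qquad O_{i-1} = P^{\eps_i}_{j_i}, \quad I_i = P^{-\eps_i}_{j_i} \quad (1 \le i \le n), \qquad O_n = V,
\]
and let $\mc{K}_i = \{\xi \in \mc{A}_i \mid \xi[O_i,I_i] = 0\}$. Say that $\tau_\eps$ is \defbold{$(U,V)$-null} if, for every $j$, its image in $\bigotimes_i \mc{A}_i/\mc{K}_i$ is zero.

\smallskip
\emph{Claim 1: If $\tau_\eps$ is $(U,V)$-null, then $\mu_\eps(\tau_\eps)W_U \subseteq W_{V^c}$ and $\mu_\eps(\tau_\eps)[V',U'] = 0$.}

Choose complements in the flags $W_{D_1} \subseteq W_{D_2} \subseteq W$ and $W_{E_2^c} \subseteq W_{E_1^c} \subseteq W$, and compose $T$ and $T\inv$ respectively with the three resulting projections. By \eqref{eq:T}, this gives decompositions $T^{\pm 1} = T_1^\pm + T_2^\pm + T_3^\pm$ in which $T_k^\pm$ annihilates $W_{(P_k^\pm)^c}$ and has image in $W_{P_k^\mp}$. Now fix $j$ and consider the multilinear expression
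\[
\xi_n T^{\eps_n}_{j_n} \xi_{n-1} \cdots \xi_1 T^{\eps_1}_{j_1} \xi_0 \colon \; W_U \longrightarrow W/W_{V^c}.
\]
The factor $\xi_i$ is applied to vectors in $W_{I_i}$. If $\xi_i \in \mc{K}_i$, it sends them into $W_{O_i^c}$, which is annihilated by the next factor or, when $i=n$, by the quotient map. So the expression factors through $\bigotimes_i \mc{A}_i/\mc{K}_i$ and vanishes on $\tau_\eps$. Summing over $j$ proves the first assertion. The second is the same statement for the module $\Fb\Omega'$ with the filtration \ref{F1}, on which $t$ satisfies \eqref{eq:T} by (i).

\smallskip
\emph{Claim 2: If $\zeta = \sum_\eps \mu_\eps(\tau_\eps)$ and $\zeta[V',U']$ is diagonal, then every $\tau_\eps$ of positive length is $(U,V)$-null.}

By Claim 1 we may discard the null terms. Suppose that a term of positive length remains. Let $\tau_\eps$ be one of greatest length $n$, and choose $j$ for which it has non-zero image in $\bigotimes_i \mc{A}_i/\mc{K}_i$.

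The functionals $\xi \mapsto \xi(y,x)$ with $(y,x) \in O_i \times I_i$ separate the points of $\mc{A}_i/\mc{K}_i$. At a turn, those with $y \neq x$ already suffice. To see this, note that $O_i$ and $I_i$ then belong to the same chain, so $O_i \cap I_i$ is $\Gamma$-connected and contains $p^{-\eps_i}$. If $\xi \in \mc{A}_i$ and $\xi[O_i,I_i]$ is diagonal, its diagonal entries therefore all equal $\xi(p^{-\eps_i},p^{-\eps_i}) = 0$.

Hence there are $x_i \in I_i$ and $y_i \in O_i$, with $x_i \neq y_i$ at every turn, such that the functional
\[
f(\xi_n \otimes \dots \otimes \xi_0) = \prod_{i=0}^n \xi_i(y_i,x_i)
\]
does not vanish on $\tau_\eps$. Our forest contains a path $l_0,\dots,l_n$ with
\[
t^{\eps_i}(y_{i-1},l_{i-1}) = (x_i,l_i) \qquad (1 \le i \le n),
\]
because the required labels are allowed, and the condition $x_i \neq y_i$ at turns is exactly the labelling rule.

A word with at most $n$ letters $t^{\pm1}$ moves the $L$-coordinate of a point along a walk with at most $n$ edges. In a forest, the only such walk from $l_0$ to $l_n$ is the path itself. Its edges determine the signs of the letters $t^{\pm 1}$ and the points at which they are applied. Consequently the entry of $\zeta$ in row $(y_n,l_n)$ and column $(x_0,l_0)$ is $f(\tau_\eps) \neq 0$. This is an off-diagonal entry of $\zeta[V',U']$, a contradiction.

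\smallskip
We now finish the proof. Write $\xi \in \Fb\Gamma$ for the length zero term of $\zeta$. If $\zeta[U',U']$ is diagonal, then it equals $\xi[U',U']$ by the two claims, and (ii) follows.

Next suppose that $\zeta \,\Fb U' \subseteq \Fb V'$. The terms of positive length are $(U,V^c)$-null by Claim 2. By Claim 1 we get $\xi[V^c,U] = 0$, so the length zero term is null as well, and hence $\zeta W_U \subseteq W_V$. For $R \subseteq \Omega'$, define $W_R$ to be the sum of the spaces $\zeta W_U$ over all $U \subseteq \Omega$ and $\zeta \in \Fb\Gamma'$ with $\zeta\, \Fb U' \subseteq \Fb R$. We have just shown that $W_{V'} = W_V$ for all $V \subseteq \Omega$, and the filtration condition is immediate from the definition. This proves (iii).
\end{proof}

\section{Construction of the counterexample}\label{sec:example}

Every permutation module $\Fb\Theta$ below carries the bilinear form for which $\Theta$ is orthonormal, and $\perp$ refers to this form.

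\subsection{A group acting on a surface}

All curves, homeomorphisms and isotopies in this subsection are piecewise linear. Let $S$ be a sphere with $63$ holes. Form a closed surface $\Sigma$ by gluing a M\"obius band, or \defbold{crosscap}, into each hole. Index the crosscaps by $\Theta_* = \{1,\dots,9\} \times \{1,\dots,7\}$, and call $\{i\} \times \{1,\dots,7\}$ the $i$-th \defbold{block}. The core curves of the crosscaps identify $H_1(\Sigma;\Fb)$, with its intersection form, with $\Fb\Theta_*$.

Let $\Lambda$ be the group of homeomorphisms of $\Sigma$ that act on homology by an element of $Q = \Sym(7) \wr \Sym(9)$, that is, by a permutation of $\Theta_*$ preserving the partition into blocks. Let $\Lambda_S \le \Lambda$ be the subgroup preserving $S$ and its orientation.

A \defbold{patch} is a subsurface bounded by a simple closed curve in the interior of $S$; it is a disc with some crosscaps. A patch is \defbold{small} if it has at most two crosscaps. In a patch with exactly two, there is a half twist, which preserves $S$ and exchanges the two crosscaps. There is also a two-sided curve passing once through each crosscap. Its class is the sum of the two basis vectors, so its Dehn twist induces the same transposition on homology as the half twist. (The two maps differ by the crosscap slide of Lickorish \cite{Lickorish}.)

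We use three standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $q \in Q$ maps the crosscaps of one patch onto those of another, then $q$ is induced by an element of $\Lambda_S$ that maps the first patch onto the second. This is the change of coordinates principle \cite[\S1.3]{FM}.
\item\label{S2} A homeomorphism isotopic to the identity is a product of homeomorphisms supported in discs \cite{HZ}.
\item\label{S3} An element of $\Lambda_S$ preserving each crosscap is isotopic to a product of homeomorphisms that are supported in small patches and act trivially on homology. Indeed, after an isotopy it fixes $\partial S$ pointwise, and the mapping class group of $S$ is generated by the Dehn twists about curves enclosing one or two holes; see \cite[\S9.3]{FM}.
\end{enumerate}

Choose disjoint patches $B$ and $B_1$ whose crosscaps are exactly those of blocks $1$--$4$ and $5$--$8$ respectively. In the interior of $B$ choose disjoint patches $K_1,\dots,K_7,\Delta,\Delta^\flat$ with the following crosscaps:
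\[
K_r\colon \{1,2\} \times \{r\}, \qquad \Delta\colon \{3,4\} \times \{1,2,3\}, \qquad \Delta^\flat\colon \{3,4\} \times \{4,5,6\}.
\]
In the interior of $K_r$ take an annulus around a two-sided curve passing once through both crosscaps. Cut it into three parallel annuli, and call the outer two $R_r$ and $R_r^\flat$.

The complement in $B$ of $\Delta$, $\Delta^\flat$ and the seven full annuli is connected. Inside it, join $\Delta$ to each $R_r$, and $\Delta^\flat$ to each $R_r^\flat$, by fourteen disjoint bands. This is possible because each new band joins two different boundary circles of the remaining surface, and so leaves that surface connected. Let $F$ be the union of $\Delta$, the annuli $R_r$ and their bands, and define $F^\flat$ likewise.

Thus $F$ and $F^\flat$ are disjoint connected subsurfaces of $B$, each with connected complement in $\Sigma$. The image of $H_1(F;\Fb)$ in $\Fb\Theta_*$ is spanned by the six crosscaps of $\Delta$ and the seven vectors $(1,r)+(2,r)$. The same holds for $F^\flat$ with $\Delta^\flat$ in place of $\Delta$.

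\begin{lem}\label{lem:u0}
The normal closure $\Lambda^+$ of $\rist_\Lambda(F)$ in $\Lambda$ contains $\Lambda_S$. In particular, there is $u_0 \in \Lambda^+$ with $u_0B = B_1$.
\end{lem}

\begin{proof}
Any disc can be moved into $\Delta$ by an isotopy, and any small patch can be moved into $\Delta$ by \ref{S1}. So $\Lambda^+$ contains every element of $\Lambda$ that is supported in a disc or a small patch. By \ref{S2} and \ref{S3}, it contains the kernel of $\Lambda_S \to Q$. It also contains the half twists between crosscaps of the same block.

Let $h_r$ be a half twist in $K_r$, and let $d_r$ be a Dehn twist supported in $R_r$. Then $d_r\inv h_r$ is supported in $K_r$ and acts trivially on homology, while $d_1 \cdots d_7 \in \rist_\Lambda(F)$. Hence $h_1 \cdots h_7 \in \Lambda^+ \cap \Lambda_S$, and this element exchanges blocks $1$ and $2$. The image of $\Lambda^+ \cap \Lambda_S$ is therefore a normal subgroup of $Q$ containing a transposition and an exchange of two blocks, so it is $Q$. The last assertion follows from \ref{S1}.
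\end{proof}

Fix such an element $u_0$. Let $h,h'$ be half twists supported in $\Delta$ that exchange $(3,1)$ with $(3,2)$, and $(3,2)$ with $(3,3)$, respectively. By Lemma~\ref{lem:u0} and compactness, there is a finitely generated group $\Gamma_0 \le \Lambda$ containing $h$ and $h'$ such that:
\begin{itemize}
\item $u_0$ lies in the normal closure of $\rist_{\Gamma_0}(F)$ in $\Gamma_0$;
\item finitely many $\Gamma_0$-translates of $F$ cover $\Sigma$.
\end{itemize}
By the Baire category theorem, there is a countable dense $\Gamma_0$-invariant set $\Omega_0 \subseteq \Sigma$ that avoids $\partial F \cup \partial F^\flat$. Put
\[
Y = \Omega_0 \cap F, \qquad Y^\flat = \Omega_0 \cap F^\flat, \qquad Y_1 = u_0Y.
\]
These three sets are pairwise disjoint.

\begin{lem}\label{lem:base}
The sets $Y$, $Y^\flat$, $Y_1$ and their complements in $\Omega_0$ are $\Gamma_0$-connected. The module $W = \Fb\Theta_*$ has a filtration over $\Omega_0$ in which $W_Y$ and $W_{Y^\flat}$ are the images of $H_1(F;\Fb)$ and $H_1(F^\flat;\Fb)$, and in which $W_{U^c} = W_U^\perp$ for $U \in \{Y,Y^\flat,Y_1\}$.
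\end{lem}

\begin{proof}
Let $\xi = \sum \lambda_g g \in \Fb\Gamma_0$. The entries $\xi(y,x)$ make sense for all $x,y \in \Sigma$. Since the sum is finite, for every sufficiently small closed neighbourhood $O$ of $y$ and all $x'$ close enough to $x$ we have
\begin{equation}\label{eq:cont}
\xi(y,x) = \sum_{y' \in O} \xi(y',x').
\end{equation}

Let $R \subseteq \Sigma$ be open and connected, let $U = R \cap \Omega_0$, and suppose that $\xi[U,U]$ is diagonal. Taking $y = x \in R$ in \eqref{eq:cont} gives $\xi(x,x) = \xi(x',x')$ for all $x' \in U$ near $x$. As $U$ is dense in $R$, the function $x \mapsto \xi(x,x)$ is locally constant on $R$, hence constant. This proves the first assertion.

For $U \subseteq \Omega_0$, let $W_U$ consist of the classes of piecewise linear mod $2$ cycles contained in the closure $\ol{U} \subseteq \Sigma$. Suppose that $\xi[V^c,U] = 0$. By \eqref{eq:cont}, we have $\xi(y,x) = 0$ whenever $x \in \ol{U}$ and $y \notin \ol{V}$. Let $z$ be a cycle in $\ol{U}$, regarded as a finite graph. After subdivision, the cycle $\sum \lambda_g g(z)$ has multiplicity $\sum_{x \in z} \xi(y,x)$ at all but finitely many points $y$, so it lies in $\ol{V}$. Thus $(W_U)$ is a filtration.

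Finally, by Poincar\'e--Lefschetz duality, the images of the first homology of two complementary subsurfaces are orthogonal complements of each other.
\end{proof}

\subsection{A tower of extensions}

Let $\Theta$ be a countable set partitioned into infinite blocks, and let $J,J'$ be subspaces of $\Fb\Theta$. Suppose that the blocks are grouped into \defbold{cells}, each consisting of one or two blocks, and that $J$ and $J'$ are the direct sums of their parts in the cells. We consider five types of cell.
\begin{itemize}
\item Type $0$: one block, in which both parts are zero.
\item Types $1$ and $1'$: two blocks with a bijection $\beta$ from one to the other. The part of $J$ is spanned by the vectors $\theta + \beta\theta$. The part of $J'$ is zero in type $1$, and equals the part of $J$ in type $1'$.
\item Types $2$ and $2'$: one block, partitioned into three infinite sets $P,P',P''$. The part of $J$ is $\Fb P$. The part of $J'$ is zero in type $2$, and is $\Fb P'$ in type $2'$.
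\end{itemize}

\begin{defn}
The pair $(J,J')$ is \defbold{standard} if it has such a decomposition in which every cell has one of these types and each of the five types occurs infinitely often.
\end{defn}

Two cells of the same type are isomorphic. Hence any standard pair is carried to any other by a permutation of $\Theta$ that maps blocks onto blocks.

We now construct, for every $n \ge 0$, a group $\Gamma_n$ acting on countable sets $\Omega_n$ and $\Theta_n$ and permuting the blocks of $\Theta_n$, together with a filtration of $W = \Fb\Theta_n$ over $\Omega_n$. We will have
\[
\Gamma_{n+1} = \Gamma_n * \grp{t_n}, \qquad \Omega_{n+1} = \Omega_n \times L_n, \qquad \Theta_n \subseteq \Theta_{n+1},
\]
where the inclusion is $\Gamma_n$-equivariant and takes blocks to blocks. A subset of $\Omega_n$ and its preimages at later stages are denoted by the same letter.

\smallskip
\emph{The first step.} Let $\Theta_0 = \Theta_* \times \Nb \times \Nb$, with $\Gamma_0$ acting on the first factor, and with blocks
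\[
\chi_{i,k} = \{i\} \times \{1,\dots,7\} \times \Nb \times \{k\} \qquad (1 \le i \le 9,\ k \in \Nb).
\]
Give $W = \Fb\Theta_0$ the direct sum of the filtrations from Lemma~\ref{lem:base}. For the pair $(W_Y,W_{Y^\flat})$, each $\chi_{1,k} \cup \chi_{2,k}$ is a cell of type $1'$, each of $\chi_{3,k}$ and $\chi_{4,k}$ is a cell of type $2'$, and the other blocks have type $0$. The space $W_{Y_1}$ is supported on the blocks with $5 \le i \le 8$.

Choose a permutation $T$ of $\Theta_0$, mapping blocks onto blocks, as follows.
\begin{itemize}
\item It fixes $\chi_{i,k}$ pointwise for $5 \le i \le 8$.
\item It maps $\chi_{i,k}$ onto $\chi_{i,2k}$ for $i \le 4$, in such a way that $TW_Y$ is the part of $W_{Y^\flat}$ supported on these image blocks.
\item It maps the blocks $\chi_{9,k}$ bijectively onto the blocks that remain.
\end{itemize}
Then $(W_Y,TW_Y)$ is standard. We have $TW_Y \subseteq W_{Y^\flat}$ and $TW_{Y_1} = W_{Y_1}$. Taking orthogonal complements, we see that \eqref{eq:T} holds for
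\[
D_1 = Y, \qquad E_1 = Y^\flat, \qquad D_2 = E_2 = Y_1^c .
\]
By Lemma~\ref{lem:base} we may apply Proposition~\ref{prop:extension}. This yields $\Gamma_1$ and $\Omega_1$, with $t_0Y \subseteq Y^\flat$ and $t_0\inv Y_1 \subseteq Y_1$. Put
\[
\Theta_1 = \Theta_0, \qquad Z = t_0Y, \qquad u = t_0u_0\inv t_0\inv u_0 .
\]
Then $uY \subseteq Z$, and $Z$ is disjoint from $Y \cup Y_1$. As $W_Z = TW_Y$ and $W_{Z^c} = TW_{Y^c}$, the following condition holds for $n=1$.
\begin{itemize}
\item[$(*_n)$] The sets $Y$, $Y^c$ and $Z^c$ are $\Gamma_n$-connected; $W_{Y^c} = W_Y^\perp$ and $W_{Z^c} = W_Z^\perp$; and the pair $(W_Y,W_Z)$ is standard.
\end{itemize}

\smallskip
\emph{The inductive step.} Assume $(*_n)$, and let $x_n$ be any point of $\Omega_n \setminus Y$. Form $\Theta_{n+1}$ by adding to $\Theta_n$ countably infinitely many new cells of each of the following two kinds.
\begin{itemize}
\item A single block $\Omega_n \times \Nb$, with $\Gamma_n$ acting on the first coordinate, and with the filtration \ref{F1}.
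\item A pair of blocks $\Nb \times \{0\}$ and $\Nb \times \{1\}$, with trivial action, and with the filtration \ref{F2} for the subspace $P$ spanned by the vectors $(k,0)+(k,1)$.
\end{itemize}
Give $W = \Fb\Theta_{n+1}$ the direct sum filtration. Since $P = P^\perp$ in characteristic $2$, the identity $W_{U^c} = W_U^\perp$ holds on each new cell for every $U$. For the pair $(W_Y,W_Z)$ the new cells have types $2'$ and $1'$, so $(*_n)$ remains true.

Let $J$ be the part of $W_{\{x_n\}}$ supported on the new cells. Then $W_{\{x_n\}^c} \subseteq J^\perp$. The pair $(W_Y,J)$ is also standard, because the old cells now have types $0$, $1$ and $2$, and the new ones have types $2'$ and $1'$. Hence there is a permutation $T$ of $\Theta_{n+1}$, mapping blocks onto blocks, with $TW_Y = W_Y$ and $TW_Z = J$. It follows that
\[
TW_Z \subseteq W_{\{x_n\}}, \qquad T\inv W_{\{x_n\}^c} \subseteq W_{Z^c}, \qquad TW_{Y^c} = W_{Y^c}, \qquad T\inv W_Y = W_Y .
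\]
These are the conditions \eqref{eq:T} for $D_1 = Z$, $E_1 = \{x_n\}$ and $D_2 = E_2 = Y^c$. Proposition~\ref{prop:extension} yields $\Gamma_{n+1}$ and $\Omega_{n+1}$ satisfying $(*_{n+1})$, with $t_nZ \subseteq \{x_n\} \times L_n$ and $t_n\inv Y \subseteq Y$. In particular,
\begin{equation}\label{eq:compress}
t_n u t_n\inv Y \subseteq \{x_n\} \times L_n .
\end{equation}

The sets $\Omega_n$ are countable. By a diagonal enumeration we can therefore choose the points $x_k$ so that, for every $n$ and every $x \in \Omega_n \setminus Y$, some $x_k$ with $k \ge n$ projects to $x$.

\subsection{The limit action}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The countable group $\Gamma = \bigcup_n \Gamma_n$ acts on $\Omega = \varprojlim \Omega_n$. It also acts on $\Theta = \bigcup_n \Theta_n$, permuting the blocks. Let $\Gamma^+$ be the normal closure of $\rist_{\Gamma_0}(F)$ in $\Gamma$. It contains $u_0$, and hence $u$. For $x \in \Omega_n$, call the preimage $[x] \subseteq \Omega$ a \defbold{cylinder}.

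Every cylinder contains a $\Gamma^+$-translate of $Y$. For $x \notin Y$ this follows from \eqref{eq:compress} and the choice of the points $x_k$. For $x \in Y$, apply the previous case to $u_0x \notin Y$.

Let $\mc{B}$ be the countable Boolean algebra of subsets of $\Omega$ generated by the $\Gamma$-translates of $Y$. Each element of $\mc{B}$ is the preimage of a subset of some $\Omega_n$. So each non-empty element contains two disjoint cylinders, and hence two disjoint $\Gamma^+$-translates of $Y$. In particular $\mc{B}$ is atomless, and its Stone space $X$ is the Cantor space. We regard elements of $\mc{B}$ as clopen subsets of $X$, and we let $G$ be the image of $\Gamma^+$ in $\Homeo(X)$.

\smallskip
\emph{The dynamics.} We have just seen that $Y$ is $G$-compressible. As $\Gamma^+$ is normal in $\Gamma$, so is every $\Gamma$-translate of $Y$. Elements of $\rist_{\Gamma_0}(F)$ fix $\Omega \setminus Y$ pointwise, so on $X$ they are supported in $Y$. Hence $G$ is generated by elements of $G$-compressible support. Finitely many $\Gamma_0$-translates of $Y$ cover $X$, and each can be moved by $G$ into any given non-empty open set. So the $G$-translates of that open set cover $X$, and the action is minimal.

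\smallskip
\emph{The action on $\Theta$ factors through $G$.} Suppose that $\gamma \in \Gamma_n$ moves a point $x \in \Omega_n$. Then $\gamma[x] \cap [x] = \emptyset$, and $[x]$ contains a non-empty element of $\mc{B}$, so $\gamma$ acts non-trivially on $X$. An element acting trivially on $X$ therefore acts trivially on $\Omega_n$ for all large $n$. By \eqref{eq:kernel}, it acts trivially on $\Theta$.

\smallskip
\emph{The monolith.} As in Section~\ref{sec:finite}, the rigid stabilisers of the non-empty compressible open sets form a compression family for $G$. By Lemma~\ref{lem:basic}(ii), the monolith $M$ of $G$ contains the image of $c = [h,h']$.

The element $h$ acts non-trivially on $\Theta_0$ and preserves each of its blocks. It also preserves every block added later, since $\Gamma_n$ preserves each block of $\Theta_{n+1} \setminus \Theta_n$. So the action of $G$ on the set of blocks has non-trivial kernel, and therefore $M$ preserves every block.

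Fix a block $\chi = \chi_{3,k}$ and consider the resulting homomorphism $M \to \Sym(\chi)$. On $\Theta_*$ the element $c$ is a $3$-cycle in block $3$, so the homomorphism is non-trivial. The conjugate $u_0cu_0\inv$ also represents an element of $M$, and on $\Theta_*$ it is a $3$-cycle in one of the blocks $5$--$8$. It thus gives a non-trivial element of the kernel. Hence $M$ is not simple.

A simple normal subgroup of $G$ would contain $M$ as a non-trivial normal subgroup, and so would equal $M$. We conclude that $G$ has no simple normal subgroup.
\end{proof}

\end{document}
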